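\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Largest Possible Impact of Community Structure on Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much the global structure of a sparse network can help a threshold cascade. On a configuration model with communities, the cascade is known to stop at the first fixed point of the mean-field equations. We prove that among all networks with the same local limit, and with any $o(n)$ additional seeds, the largest cascade is given by a fixed point that maximizes an explicit potential. A version of this result holds whenever the local limit is a tree. We then drop the assumption that the network is tree-like. For every finite network with independent thresholds, the maximum of the potential bounds from below the expected cost of the incentives needed to make everyone adopt, and covers of large girth attain the bound in the limit. For Poisson degrees of large mean $\lambda$ and linear thresholds, community structure can raise the contagion threshold from about $1/\lambda$ to at least $1/2-1/\lambda$ without changing any local statistic.
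\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how far the large-scale organization of a network can change the outcome of a cascade. We work with the threshold model~\cite{Morris,Watts}. A few individuals, the seeds, hold a new behavior at the outset, and everyone else adopts it permanently once enough of their neighbors have done so.

The final number of adopters is well understood on the configuration model~\cite{Amini,BP,Lelarge}. Moharrami, Subramanian, Liu and Lelarge~\cite{MSLL} extended this theory to a fixed number of communities. Under a stability hypothesis, they showed that the cascade stops at the first fixed point reached by iterating the mean-field equations. Their work was driven by two broader questions: how much do communities matter, and how cheaply can adoption be brought about? We answer the extremal form of each.

Our first result concerns the size of the cascade. The mean-field equations describe the critical points of a potential (Section~\ref{sec:pot}). With one community, random degree $d$ and random threshold $R$, the potential is
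\[
\Psi(\mu)=\E\big(\Bin(d,\mu)-d+R\big)_+-\tfrac12\,\E[d]\,\mu^2 .
\]
No network with the local statistics of the model of~\cite{MSLL} carries a cascade beyond the fixed points that maximize the potential, even if $o(n)$ extra seeds are placed with full knowledge of the graph and the thresholds. A suitable community structure attains this limit with $o(n)$ random extra seeds---Theorem~\ref{thm:size}. The theorem also determines the largest cascade for every other locally tree-like model.

Our second result makes no assumption on cycles. The cost of a network is the least total reduction of thresholds that makes everyone adopt. For every finite network $H$, the infimum over all covers of $H$ of the expected cost per vertex equals the maximum of the potential over the fixed points of message passing on $H$---Theorem~\ref{thm:cost}. The infimum is approached by covers of large girth, on which it suffices to hand out incentives at random to those who have not yet adopted. Clustering is often regarded as the feature that lets such contagions spread~\cite{CM}. For the cost of full adoption, our theorem shows that anything achieved with short cycles can also be achieved without them.

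As an application we find the exact condition under which some network with given local statistics admits a global cascade from $o(n)$ seeds---Corollary~\ref{cor:cont}. For Poisson degrees, a fixed number of symmetric communities leaves the contagion threshold unchanged~\cite{MSLL}. We show that general community structure can raise it almost to Morris's bound $1/2$.

\medskip
\noindent{\bf Proof Technique:}
Every activation order assigns each edge to its earlier endpoint. Dense sets of resistant vertices therefore obstruct adoption, and we measure the obstruction by a quantity called the excess. The main new step is that the expected excess of an \emph{arbitrary} graph is at least its mean-field value (Theorem~\ref{thm:bethe}). We cut the edges one at a time, replace each by two independent random inputs, and follow the best fixed point. The four functions theorem shows that its value never increases.

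For the matching construction we arrange communities in long chains, along which adoption travels as a wave. A chain fed at both ends acts as an unreliable OR gate. A butterfly network of these gates amplifies the rare event that some gate is fully seeded, until almost every chain carries a wave. Finally, we raise all capacities gradually. The rate at which the excess then falls is controlled by the number of non-adopters, and this ties the two bounds together.

\medskip
\noindent{\bf Related Works:}
The edge-counting obstruction goes back at least to Morris~\cite{Morris}. P\k{e}ski~\cite{Peski} showed that the maximizer of a potential selects the equilibrium of random-utility coordination games on suitable networks. His degrees tend to infinity, so each neighborhood averages out, which does not happen in our sparse setting. Mitsche, P\'erez-Gim\'enez and Pra{\l}at~\cite{MPP} built regular graphs on which a small density of seeds suffices under the majority rule. Optimal seeding of random regular graphs was studied by the cavity method in~\cite{GS}. For intervention problems on a given network, see~\cite{CFD}.

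Waves along chains are the spatial coupling mechanism of coding theory~\cite{KRU1,YJNP}, which Walzer~\cite{Walzer} applied to the peeling of random hypergraphs. Lemma~\ref{lem:wave} adapts the potential argument of~\cite{KRU2} to several types. Integrating along a perturbation, and using a coupled system to evaluate a quantity on the uncoupled one, are ideas from~\cite{MMU,GMU}. The amplification step is in the spirit of von Neumann's multiplexing~\cite{vN}. For one-community configuration models, limits of the type in Theorem~\ref{thm:chi} are known from work on orientations and densest subgraphs~\cite{AS,Lelarge2}.

The inequalities closest to Theorem~\ref{thm:bethe} are the Bethe lower bounds of Ruozzi~\cite{Ruozzi}, which also use a four-functions argument, and of Csikv\'ari~\cite{Csikvari}. They compare a graph with covers that carry the \emph{same} weights in every sheet. Here the thresholds are independent across sheets, and that comparison does not apply. In the related problem of flexibility design, the long cycle is known to be optimal among designs of degree two~\cite{SW}, and random regular graphs are asymptotically optimal in the regime of small loss~\cite{LNWX}.

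\medskip
\noindent{\bf Organization:}
Sections~\ref{sec:model} and~\ref{sec:pot} define the model and its potential. Section~\ref{sec:lower} proves the lower bound for arbitrary networks, and Section~\ref{sec:chain} constructs the extremal networks. The main theorems are in Section~\ref{sec:main}. Section~\ref{sec:cont} treats the contagion threshold, and Section~\ref{sec:open} lists open problems. The lemmas are proved in the appendix.

\medskip
\noindent{\bf Notation:}
Inequalities between vectors are coordinatewise, as are $\vee$, $\wedge$ and $(\cdot)_+$. A scalar added to a vector is added to every coordinate. We write $|G|$ for the number of vertices of $G$, $e(B)$ for the number of edges inside $B$, and $k(B)=\sum_{v\in B}k_v$. The unit vector at $v$ is $\mathbf 1_v$. The half-edge opposite to a half-edge $h$ is $\bar h$.

\section{Mathematical Model}\label{sec:model}

A \emph{network} is a finite graph whose vertices carry labels from a countable set. Networks are simple, except that the auxiliary networks of Section~\ref{sec:chain} may have parallel edges. These count with multiplicity, and the results of Section~\ref{sec:lower} apply to them too.

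The label of $v$ determines its degree $d_v$ and a law on $\{0,\dots,d_v+1\}$. The thresholds $R_v$ are drawn independently from these laws. All vertices start inactive, and in each round every vertex with at least $R_v$ active neighbors becomes permanently active. A vertex with $R_v=0$ is a \emph{seed}, so a random seeding strategy is part of the threshold law.

It is convenient to use the \emph{capacity} $C_v=d_v-R_v\ge-1$. A vertex adopts once at most $C_v$ of its neighbors are inactive. For a capacity vector $k\geq -1$, let $U(k)$ be the set of vertices that never adopt. It is the largest set in which every vertex $v$ has more than $k_v$ neighbors. Capacities above $d_v$ are allowed and act like $d_v$. One unit of \emph{incentive} raises one capacity by one, and
\[
\cost(G)=\min\Big\{\sum_v\xi_v:\ \xi\in\mathbb Z_+^{V(G)},\ U(C+\xi)=\emptyset\Big\}.
\]
For $t\ge0$, let $C^t$ be $C$ plus independent Poisson$(t)$ variables. A subscript $t$ indicates that $C$ is replaced by $C^t$.

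\begin{definition}
Networks $G_n$, possibly random, of deterministic sizes $|G_n|\to\infty$ \emph{converge} to a random rooted labeled tree $\cT$ if, for a uniformly chosen vertex, the labeled ball of each fixed radius converges in law to that of $\cT$ and the degree is uniformly integrable.
\end{definition}

\begin{definition}
A \emph{profile} consists of finitely many communities $i$, proportions $\beta_i>0$ summing to one, and laws $P_i$ of a degree vector $\mathbf d=(d_j)_j$ with finite mean, such that $\lambda_{ij}:=\beta_i\E_{P_i}[d_j]$ is symmetric. The labels are the pairs $(i,\mathbf d)$, and each has a threshold law. A half-edge has \emph{type} $(i,j)$ if it belongs to a vertex of community $i$ and leads to community $j$.

The \emph{tree of the profile} has a root in community $i$ with probability $\beta_i$, with degree vector of law $P_i$. Independently, each half-edge of type $(i,j)$ leads to a child in community $j$. The child's degree vector has law $P_j$ size-biased by its $i$th coordinate, and one of its $(j,i)$ half-edges leads back to the parent.
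\end{definition}

This tree is the local limit of the configuration model with communities studied in~\cite{MSLL}.

\begin{definition}
A \emph{cover} of a network $H$ is a network $G$ with a map onto $H$ that has fibers of equal size and is a bijection on the edges at each vertex. Labels are inherited from $H$. The thresholds of all vertices of $G$ are independent.
\end{definition}

Every simple network $H$ defines a profile, in which each vertex of $H$ is a community with a deterministic degree vector. Its tree is the universal covering tree of $H$ at a uniform vertex.

\section{Mean-Field Potential}\label{sec:pot}

Fix a profile. Let $I=\{(i,j):\lambda_{ij}>0\}$ and $\mu\in[0,1]^I$. At a vertex of community $i$, mark each half-edge of type $(i,j)$ independently with probability $\mu_{ij}$, and let $S$ be the number of marks. A mark stands for an inactive neighbor. Averaging over the degree vector and the capacity, put
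\[
\phi(\mu)=\sum_i\beta_i\PP_i(S>C),\qquad
\Psi(\mu)=\sum_i\beta_i\E_i(S-C)_+-\frac12\sum_{(i,j)\in I}\lambda_{ij}\mu_{ij}\mu_{ji}.
\]
Let $F_{ji}(\mu)$ be the probability that $S\ge C$ when the degree vector is size-biased by $d_j$ and one half-edge of type $(i,j)$ is left out of $S$. Then $\mu=F(\mu)$ is the system of mean-field equations of~\cite{MSLL}, and $\phi(\mu)$ is the corresponding fraction of non-adopters. Both $F$ and $\phi$ are continuous and nondecreasing. One more mark raises $(S-C)_+$ exactly when $S\ge C$, so
\begin{equation}\label{eq:grad}
\frac{\partial\Psi}{\partial\mu_{ij}}=\lambda_{ij}\big(F_{ji}(\mu)-\mu_{ji}\big).
\end{equation}
Define
\[
\Delta=\max\{\Psi(\mu):\mu=F(\mu)\},\qquad \cM=\{\mu:\mu=F(\mu),\ \Psi(\mu)=\Delta\},
\]
and let $\phi^-$ and $\phi^+$ be the minimum and maximum of $\phi$ on $\cM$.

The same definitions can be made on a network $G$. Give each half-edge $h$ an independent Bernoulli variable $N_h$ of mean $y_h$. For $h$ at the vertex $v$, put
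\[
F^G_{\bar h}(y)=\PP\Big(\sum_{h'\text{ at }v,\ h'\ne h}N_{h'}\ge C_v\Big),\qquad
\Psi^G(y)=\sum_v\E\Big(\sum_{h\text{ at }v}N_h-C_v\Big)_+-\sum_{\{h,\bar h\}}y_hy_{\bar h}.
\]
Let $\Delta(G)$ be the maximum of $\Psi^G/|G|$ over the fixed points of $F^G$. For simple $G$, this is the number $\Delta$ of the profile of $G$.

With several communities the fixed points are typically saddle points of the potential, so they cannot be found by maximizing over the whole cube. The next lemma takes the place of that maximization.

\begin{lemma}\label{lem:ascent}
Let $I$ be a finite set with an involution $h\mapsto\bar h$, and let $c_h=c_{\bar h}\ge0$. Let $T$ be a continuous nondecreasing map of $[0,1]^I$ into itself, and let $\Phi$ be $C^1$ with $\partial_h\Phi(y)=c_h(T_{\bar h}(y)-y_{\bar h})$. Let $V$ be the maximum of $\Phi$ over the fixed points of $T$. Then
\begin{equation}\label{eq:pen}
V=\max_{y\in[0,1]^I}\Big\{\Phi(y)-\sum_hc_h\big(y_h-T_h(y)\big)_+\Big\}.
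\end{equation}
Moreover, $\Phi(y)\le V$ whenever $T(y)\ge y$ or $T(y)\le y$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:ascent}.\end{proof}

\begin{lemma}\label{lem:pert}
For $t\ge0$ and $h>0$,
\begin{equation}\label{eq:slopes}
h\,\phi^+_{t+h}\le\Delta_t-\Delta_{t+h}\le h\,\phi^-_t .
\end{equation}
Furthermore, $h\sum_{m\ge1}\phi^+_{mh}\le\Delta_0$, and $\phi_t^+\to0$ as $t\to\infty$, and $\sup_{h>0}(\Delta_0-\Delta_h)/h=\phi_0^-$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:pert}.\end{proof}

\section{A Lower Bound for Arbitrary Networks}\label{sec:lower}

The \emph{excess} of a capacity vector $k$ on $G$ is
\[
\Ex(k)=\max_{B\subseteq V(G)}\big\{e(B)-k(B)\big\}\ge0 .
\]

\begin{lemma}\label{lem:ex}
The excess is unchanged if each $k_v$ is replaced by $k_v\wedge d_v$. For every integer vector $\xi\ge0$,
\[
0\le\Ex(k)-\Ex(k+\xi)\le\xi\big(U(k)\big).
\]
In addition, $\cost(G)\ge\Ex(C)$.
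\end{lemma}
\begin{proof}See Appendix~\ref{app:ex}.\end{proof}

\begin{theorem}\label{thm:bethe}
For every network $G$ with independent capacities, $\E\,\Ex(C)\ge|G|\,\Delta(G)$.
\end{theorem}

\begin{proof}
We may assume $C_v\le d_v$, since truncation changes neither side. For a set $A$ of edges and an integer vector $g$, let $e_A(B)$ count the edges of $A$ inside $B$, and put
\[
w_g(B)=e_A(B)+g(B),\qquad X(A,g)=\max_Bw_g(B).
\]
The function $w_g$ is supermodular. If $g\le g'$, and $B,B'$ maximize $w_g,w_{g'}$ respectively, then
\[
w_{g'}(B\cup B')-w_{g'}(B')\ge w_{g'}(B)-w_{g'}(B\cap B')\ge w_g(B)-w_g(B\cap B')\ge0 .
\]
Hence there is a largest maximizer $M(A,g)$, and it is nondecreasing in $g$. Since all values are integers, for an edge $ab\notin A$ we have
\begin{equation}\label{eq:incr}
\begin{aligned}
X(A,g+\mathbf 1_a)-X(A,g)&=\mathbf 1\{a\in M(A,g)\},\\
X(A+ab,g)-X(A,g)&=\mathbf 1\{a,b\in M(A,g)\}.
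\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 1: a correlation inequality.}
Fix $A$ and distinct vertices $a,b$, and write $M(g)=M(A,g)$. Let $g$ have independent, finitely supported coordinates. Put
\[
Z=X(A,g+\mathbf 1_a+\mathbf 1_b)-X(A,g+\mathbf 1_a)-X(A,g+\mathbf 1_b)+X(A,g).
\]
By~\eqref{eq:incr}, $Z$ is the indicator that $b\in M(g+\mathbf 1_a)\setminus M(g)$, and the same holds with $a$ and $b$ exchanged. So $Z=1$ forces $a,b\notin M(g)$. Let
\[
p_a=\PP(a\in M(g)),\quad p_b=\PP(b\in M(g)),\quad p_{ab}=\PP(a,b\in M(g)),\quad\kappa=\E Z .
\]
We claim that
\begin{equation}\label{eq:corr}
p_ap_b\le(1-\kappa)\,p_{ab}.
\end{equation}

Split the event $\{Z=0\}$ into $E_{00},E_{10},E_{01},E_{11}$, where the two indices record whether $a$ and $b$ lie in $M(g)$. Take $g\in E_{10}$ and $g'\in E_{01}$. By monotonicity, $g\vee g'\in E_{11}$, and $M(g\wedge g')$ contains neither $a$ nor $b$. Since $Z(g)=0$ and $b\notin M(g)$, we have $b\notin M(g+\mathbf 1_a)$. Hence $b\notin M((g\wedge g')+\mathbf 1_a)$, and so $g\wedge g'\in E_{00}$.

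The four functions theorem~\cite{AD} implies that a product measure on a finite product of chains satisfies $\PP(E)\PP(E')\le\PP(E\vee E')\PP(E\wedge E')$, where $E\vee E'$ and $E\wedge E'$ are the sets of pairwise joins and meets. Therefore
\[
\PP(E_{10})\PP(E_{01})\le\PP(E_{11})\PP(E_{00}).
\]
This is~\eqref{eq:corr}, because $p_a=\PP(E_{10})+\PP(E_{11})$, $p_b=\PP(E_{01})+\PP(E_{11})$, $p_{ab}=\PP(E_{11})$, and the four probabilities sum to $1-\kappa$.

\smallskip\noindent\emph{Step 2: cutting edges.}
Let $D$ be a set of edges, to be regarded as cut, and let $D^c$ be its complement. Give each half-edge $h$ of $D$ an independent Bernoulli variable $N_h$ of mean $y_h$. Let $g_v$ be $-C_v$ plus the sum of these variables at $v$. Put
\[
\Phi_D(y)=\E X(D^c,g)-\sum_{\{h,\bar h\}\in D}y_hy_{\bar h}.
\]
For $h$ at $v$, let $T^D_{\bar h}(y)$ be the probability that $v\in M(D^c,g)$ when $N_h$ is set to zero. The map $T^D$ is polynomial and nondecreasing, and $\partial_h\Phi_D=T^D_{\bar h}-y_{\bar h}$ by~\eqref{eq:incr}.

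Let $V_D$ be the maximum of $\Phi_D$ over the fixed points of $T^D$. If no edge is cut, $V_D=\E\,\Ex(C)$. If all edges are cut, then $\Phi_D=\Psi^G$ and $T^D=F^G$, so $V_D=|G|\Delta(G)$. It remains to show that $V_{D+e}\le V_D$ for each edge $e=ab\notin D$.

\smallskip\noindent\emph{Step 3: interpolation.}
For $\tau\in[0,1]$, let $\Phi^\tau=(1-\tau)\Phi_D+\tau\Phi_{D+e}$. Define $T^\tau$ to be $(1-\tau)T^D+\tau T^{D+e}$ on the coordinates of $D$, and $T^{D+e}$ on the two coordinates of $e$. Lemma~\ref{lem:ascent} applies, with weights $1$ on $D$ and $\tau$ on $e$. By~\eqref{eq:pen}, the corresponding maximum $V(\tau)$ is continuous in $\tau$. Also $V(1)=V_{D+e}$ and $V(0)\le V_D$.

Consider a fixed point of $T^\tau$, and let $x_a,x_b$ be its coordinates at the two ends of $e$. Use the notation of Step~1, with $A=(D+e)^c$ and with $g$ formed from the half-edges of $D$ alone. By~\eqref{eq:incr},
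\[
\partial_\tau\Phi^\tau=\Phi_{D+e}-\Phi_D=x_ap_a+x_bp_b+\kappa x_ax_b-x_ax_b-p_{ab}.
\]
The fixed point equations at $e$ are $x_b=p_a+\kappa x_b$ and $x_a=p_b+\kappa x_a$. Thus $\partial_\tau\Phi^\tau=(1-\kappa)x_ax_b-p_{ab}$. This equals $p_ap_b/(1-\kappa)-p_{ab}$ if $\kappa<1$, and $-p_{ab}$ if $\kappa=1$. By~\eqref{eq:corr}, it is nonpositive.

The set of pairs $(\tau,y)$ with $y=T^\tau(y)$ and $\Phi^\tau(y)=V(\tau)$ is semialgebraic, and it has a nonempty fiber over every $\tau$. Such a set has a semialgebraic section $y(\tau)$, and a semialgebraic function of one variable is $C^1$ outside a finite set~\cite[Chapters 6 and 7]{vdD}. The gradient of $\Phi^\tau$ in $y$ vanishes at fixed points. So, outside a finite set, $V'(\tau)=\partial_\tau\Phi^\tau(y(\tau))\le0$. Since $V$ is continuous, $V(1)\le V(0)$.
\end{proof}

The excess, unlike the size of the cascade, depends only on local statistics.

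\begin{lemma}\label{lem:local}
If $G_n$ converges to $\cT$, then for each $t\ge0$ the ratio $\E\,\Ex(C^t)/|G_n|$ has a limit $\chi_t$ that depends only on $\cT$. Also $\chi_t\to0$ as $t\to\infty$. If the $G_n$ are deterministic, then $\E[\Ex(C^t)\mid C]/|G_n|\to\chi_t$ in probability.
\end{lemma}
\begin{proof}See Appendix~\ref{app:local}.\end{proof}

\section{Chains of Communities}\label{sec:chain}

Fix a profile in which every label has positive probability of being a seed. Then $F(\mathbf 1)<1$ in every coordinate, so $F+s$ maps the cube into itself for small $s>0$. Its potential is
\[
\Psi^s(\mu)=\Psi(\mu)+s\sum_{(i,j)}\lambda_{ij}\mu_{ij}.
\]
Among the fixed points of $F+s$ that maximize $\Psi^s$, choose one with the largest coordinate sum, and call it $a=a(s)$.

Every $\mu\in\cM$ satisfies $\mu\le F(\mu)+s$, so Lemma~\ref{lem:ascent} gives $\Psi^s(a)\ge\Psi^s(\mu)\ge\Delta$. Hence all limit points of $a(s)$ as $s\to0$ lie in $\cM$, and
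\begin{equation}\label{eq:as}
\limsup_{s\to0}\phi(a(s))\le\phi^+ .
\end{equation}

\subsection{The Traveling Wave}

For a function $p$ on $\mathbb R$, write $Kp(x)=\frac12\int_{x-1}^{x+1}p$. Define $p^t:\mathbb R\to[0,1]^I$ for $t=0,1,\dots$ as follows. For $x\le0$, let $p^t(x)=a$. For $x>0$, let
\[
p^0(x)=\mathbf 1,\qquad p^{t+1}(x)=F(Kp^t(x))+s .
\]

\begin{lemma}\label{lem:wave}
Each $p^t$ is nondecreasing in $x$, and $Kp^t(x)\to a$ for every $x$ as $t\to\infty$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:wave}.\end{proof}

\subsection{Gates}

Fix integers $L>w\ge1$, and put $Q=2wL+w(w+1)$. A \emph{cell} is a list of $N$ labeled vertices with unmatched half-edges. It has $Qm_{ij}$ half-edges of type $(i,j)$, for some integers $m_{ij}=m_{ji}$. We choose cells so that, as $N\to\infty$, the law of the labels and the mean degrees converge to those of the profile. To obtain such cells, sample the labels independently and then add $o(N)$ half-edges. For the profile of a network $H$, we instead take the same number of copies of every vertex of $H$, this number being a multiple of $Q$.

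A \emph{gate} consists of $L$ copies of the cell, indexed by $z=1,\dots,L$, and is wired as follows.
\begin{enumerate}[label=(\roman*)]
\item In each cell, split the half-edges of type $(i,j)$ uniformly at random into $2w+2$ classes. There are $2w$ classes of size $Lm_{ij}$, indexed by $r\in\{\pm1,\dots,\pm w\}$, and two classes of size $m_{ij}w(w+1)/2$.
\item If $1\le z+r\le L$, match class $r$ of type $(i,j)$ in cell $z$ uniformly at random with class $-r$ of type $(j,i)$ in cell $z+r$.
\item The classes with $z+r\le0$ form the \emph{left input}, and those with $z+r>L$ form the \emph{right input}. The two unindexed classes, each pooled over all cells, form the two \emph{outputs}.
\end{enumerate}
Each of the four inputs and outputs contains $Lm_{ij}w(w+1)/2$ half-edges of type $(i,j)$.

Suppose that each input half-edge is declared \emph{live} or \emph{dead}. The \emph{gate process} is the cascade inside the gate in which live inputs count as active neighbors, while dead inputs and all outputs count as permanently inactive neighbors. An output half-edge is declared live if its vertex adopts in this process, and dead otherwise.

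An input is \emph{good} if, for all $(i,j)$, at most a fraction $a_{ij}$ of its $(i,j)$ half-edges are dead. An output is good if the same bound holds for its $(j,i)$ half-edges. Given $\eta>0$, the gate \emph{succeeds} if both outputs are good and at most a fraction $\phi(a)+3\eta$ of its vertices remain inactive.

\begin{lemma}\label{lem:gate}
Fix $s$ and $\eta$. Choose $w$, then $L$, then $N$ sufficiently large. Suppose that the dead half-edges of each type in each input form independent uniformly random subsets of prescribed sizes, and that at least one input is good. Then the gate succeeds with probability at least $1-\eta$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:gate}.\end{proof}

\subsection{The Network of Gates}

\begin{theorem}\label{thm:build}
Suppose that every label of a profile has positive probability of being a seed. Then there are random networks $G_n$, converging to the tree of the profile, such that
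\[
\limsup_{n\to\infty}\ \E|U(C)|/|G_n|\le\phi^+ .
\]
One sequence can be chosen to serve any finite family of threshold laws with this property. For the profile of a simple network $H$, the $G_n$ are covers of $H$.
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1/2)$. By~\eqref{eq:as}, choose $s$ with $\phi(a)\le\phi^++\eta$, and take gates as in Lemma~\ref{lem:gate}. Place independent gates at the sites $(\ell,x)$, where $0\le\ell\le J$ and $x\in\{0,1\}^J$.

For $\ell\ge1$, join the left input of $(\ell,x)$ to the first output of $(\ell-1,x)$. Join its right input to the second output of $(\ell-1,x')$, where $x'$ is $x$ with its $\ell$th coordinate flipped. Finally, join the two outputs of $(J,x)$ to the two inputs of $(0,x)$. Each join matches half-edges of type $(i,j)$ with half-edges of type $(j,i)$, uniformly and independently. For the profile of $H$, the result is a cover of $H$.

Declare the inputs of layer $0$ dead, and run the gate processes layer by layer. Each input half-edge receives the status of the output half-edge matched to it. By induction on $\ell$, a vertex that adopts in its gate process also adopts in the true cascade.

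Let $c_\ell$ be the probability that a given gate of layer $\ell$ succeeds. A gate all of whose vertices are seeds succeeds, so $c_0$ is positive, and it does not depend on $J$. The two gates feeding $(\ell,x)$ have disjoint sets of ancestors in layers $0,\dots,\ell-1$, so they succeed independently. Given the earlier layers, the random joins distribute the dead inputs as Lemma~\ref{lem:gate} requires. Hence
\[
c_\ell\ge(1-\eta)\big(1-(1-c_{\ell-1})^2\big).
\]
The right side is increasing in $c_{\ell-1}$, and its iterates from any positive value converge to $(1-2\eta)/(1-\eta)$. For large $J$, the average of $c_0,\dots,c_J$ is therefore at least $1-3\eta$. The expected fraction of non-adopters is then at most $\phi(a)+6\eta\le\phi^++7\eta$.

The parameters $w,L,N,J$ only have to be sufficiently large, in this order, so they can be chosen for finitely many laws at once. All cells are identical, and each half-edge is matched uniformly within a random class whose size grows with $N$. As $N\to\infty$, the ball of any fixed radius around a uniform vertex therefore converges in law to that of the tree of the profile, uniformly in $J$. Letting $\eta\to0$, with $N$ growing fast enough, gives the sequence $G_n$.
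\end{proof}

\section{Extremal Behavior of the Cascade}\label{sec:main}

We first identify the limit in Lemma~\ref{lem:local}.

\begin{theorem}\label{thm:chi}
For the tree of any profile, $\chi_t=\Delta_t$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Replacing $C$ by $C^t$, it suffices to treat $t=0$.

For $t>0$, Theorem~\ref{thm:build} applies to $C^t$. On the networks it provides, use Lemma~\ref{lem:ex} with independent Poisson$(h)$ variables $\xi_v$. This gives $\chi_t-\chi_{t+h}\le h\phi_t^+$. The same lemma gives $\chi_0-\chi_h\le h$. Summing, and using Lemmas~\ref{lem:pert} and~\ref{lem:local},
\[
\chi_0\le h+h\sum_{m\ge1}\phi^+_{mh}\le h+\Delta_0 .
\]
Letting $h\to0$ shows that $\chi_0\le\Delta_0$.

For the reverse inequality, take $\mu\in\cM$ and any sequence $G_n$ converging to the tree. Give each half-edge of type $(i,j)$ the value $\mu_{ij}$. Call this vector $y^0$, and set $y^{m+1}=F^{G_n}(y^m)$. Theorem~\ref{thm:bethe} and~\eqref{eq:pen} give
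\begin{equation}\label{eq:mart}
\E\,\Ex(C)\ge\E\Big[\Psi^{G_n}(y^m)-\sum_h|y_h^m-y_h^{m+1}|\Big].
\end{equation}
For fixed $m$, the right side is a sum of local terms, and the terms at $v$ are $O(d_v+1)$. After division by $|G_n|$, its limit can therefore be computed on the tree.

On the tree, let $Y_{ij}^m$ be the value of $y^m$ on a half-edge of type $(i,j)$. It is a function of the first $m$ generations on the far side of that half-edge. The recursion is affine in each incoming value, disjoint subtrees are independent, and $\E Y^1_{ij}=F_{ij}(\mu)=\mu_{ij}$. So $(Y_{ij}^m)_m$ is a bounded martingale with mean $\mu_{ij}$.

Given the label of a vertex, its incoming values are independent. Given the type of an edge, the values at its two ends are independent. Hence the normalized right side of~\eqref{eq:mart} tends to
\[
\Psi(\mu)-\sum_{(i,j)}\lambda_{ij}\E|Y_{ij}^{m+1}-Y_{ij}^m| .
\]
By martingale convergence, this tends to $\Delta_0$ as $m\to\infty$.
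\end{proof}

\subsection{The Largest Cascade}

\begin{theorem}\label{thm:size}
Let $G_n$ be deterministic simple networks converging to a random tree $\cT$, and put
\[
\phi_*=\sup_{h>0}\ (\chi_0-\chi_h)/h ,
\]
a number that depends only on $\cT$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $\eta>0$ such that, with probability tending to one, every set of at most $\eta|G_n|$ additional seeds leaves at least $(\phi_*-\varepsilon)|G_n|$ vertices inactive.
\item There are covers $G_n'$ of $G_n$, also converging to $\cT$, and numbers $\varepsilon_n\to0$ with the following property. If each vertex of $G_n'$ is made an additional seed independently with probability $\varepsilon_n$, then the final fraction of inactive vertices tends to $\phi_*$ in probability.
\item If $\cT$ is the tree of a profile, then
\[
\phi_*=\min\big\{\phi(\mu):\ \mu\text{ maximizes }\Psi\text{ among the solutions of }\mu=F(\mu)\big\}.
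\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part 3 follows from Theorem~\ref{thm:chi} and Lemma~\ref{lem:pert}.

For part 1, fix $h$ with $(\chi_0-\chi_h)/h>\phi_*-\varepsilon/2$. For a set $S$, let $k$ be obtained from $C$ by raising $C_v$ to $d_v$ on $S$. Let $\xi$ have independent Poisson$(h)$ coordinates. By Lemma~\ref{lem:ex},
\[
h|U(k)|\ge\Ex(k)-\E_\xi\Ex(k+\xi)\ge\Ex(C)-\E_\xi\Ex(C+\xi)-\sum_{v\in S}(d_v+1).
\]
This holds for all $S$ simultaneously. By Lemma~\ref{lem:local}, the difference of the first two terms on the right, divided by $|G_n|$, tends to $\chi_0-\chi_h$ in probability. By uniform integrability, the last sum is at most $h\varepsilon|G_n|/4$ whenever $|S|\le\eta|G_n|$, provided $\eta$ is small and $n$ is large.

For part 2, note that any sequence of covers of the $G_n$ converges to $\cT$. Indeed, covers have the same degree distribution, and a ball that is a tree lifts to isomorphic balls.

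Fix $t$. By Theorems~\ref{thm:build} and~\ref{thm:chi}, applied to the profile of $G_n$, there is a random cover of $G_n$ whose expected excess per vertex, under $C^t$, is within $1/n$ of $\Delta_t(G_n)$. Lemma~\ref{lem:local} then shows that $\Delta_t(G_n)\to\chi_t$. So we can choose $\varepsilon_n\to0$ slowly enough that
\[
\limsup_{n\to\infty}\ \frac{\Delta_0(G_n)-\Delta_{\varepsilon_n}(G_n)}{\varepsilon_n}\le\phi_* .
\]
By~\eqref{eq:slopes} and Theorem~\ref{thm:build}, there is a deterministic cover $G_n'$ on which $\E|U(C^{\varepsilon_n})|/|G_n'|$ exceeds this quotient by at most $1/n$.

A Poisson$(\varepsilon_n)$ variable is positive with probability at most $\varepsilon_n$. Additional seeds at rate $\varepsilon_n$ therefore leave no more vertices inactive than $C^{\varepsilon_n}$ does, under the natural coupling. Thus the expected inactive fraction has upper limit at most $\phi_*$. Together with part 1 applied to $G_n'$, this gives convergence in probability.
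\end{proof}

\begin{remark}
Let $\bar\mu=\lim_tF^t(\mathbf 1)$. On any networks converging to the tree of a profile, the inactive fraction after $t+1$ rounds tends to $\phi(F^t(\mathbf 1))$. Every limit of the final inactive fraction therefore lies in $[\phi^-,\phi(\bar\mu)]$. The configuration model attains the right endpoint when the Jacobian of $F$ at $\bar\mu$ has spectral radius less than one~\cite{MSLL}. In that case, disjoint unions with the networks of part 2 attain every value in the interval.
\end{remark}

\begin{remark}
If every label can be a seed and $\phi^+=\phi^-$, then the networks of Theorem~\ref{thm:build} reach $\phi_*$ with no additional seeds at all. By~\eqref{eq:slopes}, $\phi_t^+=\phi_t^-$ for all but countably many $t$.
\end{remark}

\subsection{The Least Cost of Full Adoption}

\begin{theorem}\label{thm:cost}
For every finite simple network $H$ with independent thresholds,
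\[
\inf_{G\text{ a cover of }H}\ \frac{\E\,\cost(G)}{|G|}=\Delta(H).
\]
The infimum is unchanged if the covers are required to have girth at least any given number. In particular, for every $\varepsilon>0$, there are covers of arbitrarily large girth whose expected cost per vertex is at most that of $H$ plus $\varepsilon$.
\end{theorem}

\begin{proof}
A fixed point of $F^H$ lifts to a fixed point on any cover $G$, with the same potential per vertex. Hence $\Delta(G)\ge\Delta(H)$. Lemma~\ref{lem:ex} and Theorem~\ref{thm:bethe} now give $\E\,\cost(G)\ge|G|\Delta(H)$.

For the upper bound, fix $h>0$ and an integer $M$. Apply Theorem~\ref{thm:build} to the profile of $H$ and the laws of $C^h,\dots,C^{Mh}$. On the resulting covers, repeat the following $M$ times: let the cascade finish, and then give an independent Poisson$(h)$ incentive to each inactive vertex. At the end, make all remaining inactive vertices seeds.

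Incentives to vertices that are already active would have no effect. So the inactive set after $m$ repetitions has the law of $U(C^{mh})$. If $d$ is the largest degree of $H$, the expected cost per vertex is asymptotically at most
\[
h+h\sum_{m=1}^{M-1}\phi^+_{mh}+(d+1)\phi^+_{Mh}\ \le\ h+\Delta(H)+(d+1)\phi^+_{Mh}.
\]
Some realization of the random cover does at least as well as the average. Let $M\to\infty$ and then $h\to0$.

Every finite graph has finite covers $H'$ of arbitrarily large girth, because free groups are residually finite. The trees of $H'$ and $H$ carry the same degrees and threshold laws, so $\Delta(H')=\Delta(H)$ by Theorem~\ref{thm:chi}. Apply the upper bound to $H'$, whose covers have girth at least that of $H'$.
\end{proof}

With one community, $\Psi'=\lambda_{11}(F-\mu)$. This derivative is nonnegative at $0$ and nonpositive at $1$. So every maximizer of $\Psi$ on $[0,1]$ is a fixed point, and $\Delta=\max_{[0,1]}\Psi$. All $d$-regular graphs have the same universal cover. Theorems~\ref{thm:chi} and~\ref{thm:cost} thus give the following.

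\begin{corollary}
Let the thresholds be independent copies of a variable $R\in\{0,\dots,d+1\}$. The infimum over all $d$-regular graphs of the expected cost per vertex is
\[
\max_{0\le\mu\le1}\Big\{\E\big(\Bin(d,\mu)-d+R\big)_+-\frac d2\,\mu^2\Big\}.
\]
\end{corollary}

\section{Contagion Threshold}\label{sec:cont}

Consider a profile with one community, a random degree $d$ of mean $\lambda>0$, and thresholds $R\ge1$. Say that \emph{contagion is possible} if, on some sequence of simple networks converging to the tree of this profile, a vanishing fraction of seeds activates a fraction of the vertices that does not tend to zero in probability.

\begin{corollary}\label{cor:cont}
Contagion is possible if and only if there is $x\in(0,1]$ with
\begin{equation}\label{eq:cont}
\E\big(\Bin(d,x)-R\big)_+\ \ge\ \tfrac12\lambda x^2 .
\end{equation}
\end{corollary}
\begin{proof}
The erased configuration model supplies simple networks converging to the tree. By Theorem~\ref{thm:size}, contagion is possible exactly when $\phi^-<1$. We have $\phi(1)=1$. If $\mu<1$ is a fixed point, then $C\ge1$ with positive probability, and so $\phi(\mu)<1$. Hence $\phi^-<1$ exactly when $\Psi(\mu)\ge\Psi(1)$ for some $\mu<1$. Finally, the identity $(R-X)_+=R-X+(X-R)_+$ gives
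\[
\Psi(1-x)-\Psi(1)=\E\big(\Bin(d,x)-R\big)_+-\tfrac12\lambda x^2 .\qedhere
\]
\end{proof}

When $d$ has finite variance, the ratio of the two sides of~\eqref{eq:cont} tends to $\E[d(d-1)\mathbf 1\{R=1\}]/\lambda$ as $x\to0$. The cascade condition of~\cite{Watts,Lelarge,MSLL} asks that this limit exceed one. Community structure makes every other value of $x$ available as well.

\begin{corollary}
Let $d$ be Poisson$(\lambda)$ and $R=\lfloor\theta d\rfloor+1$, where $0<\theta<1$. Contagion is possible if $\theta\le\frac12-\frac1\lambda$, and impossible if $\theta\ge\frac12$.
\end{corollary}
\begin{proof}
At $x=1$, the left side of~\eqref{eq:cont} is at least $\lambda(1-\theta)-1$. This proves the first claim.

Now let $\theta\ge1/2$, so that $R>d/2$. For $d\ge2$ and integers $X\ge0$, the inequality $(X-d)(X-d+1)\ge0$ gives
\[
(X-R)_+\le\frac{X(X-1)}{2(d-1)} .
\]
Given $d$, the expectation of $(\Bin(d,x)-R)_+$ is therefore at most $dx^2/2$. For $d\le1$ it is zero. Since $\PP(d=1)>0$, condition~\eqref{eq:cont} fails.
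\end{proof}

For the configuration model, and for the symmetric block models of~\cite{MSLL}, the cascade condition reads $\lambda\,\PP(d<1/\theta-2)>1$. Their contagion threshold is thus $(1+o(1))/\lambda$ for large $\lambda$. At $\lambda=10$ it equals $1/8$, while networks with the same local limit reach at least $2/5$.

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item What is the largest cascade among all covers of a network, when short cycles are allowed? Theorem~\ref{thm:cost} covers all such networks, but only for full adoption. Theorem~\ref{thm:size} treats partial adoption, but needs a tree as local limit.
\item How many communities are needed to come within $\varepsilon$ of $\phi_*$? Our networks are very large, because they wait for a fully seeded gate.
\item What is the optimal seeding of one given network, such as the configuration model itself? Our results bound its cost from below, and they solve the problem only on the extremal networks.
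\end{enumerate}

\appendix
\section{Proofs of Lemmas}

\subsection{Proof of Lemma~\ref{lem:ascent}}\label{app:ascent}

Suppose first that $T(y)\le y$. The iterates $y^m=T^m(y)$ decrease to a fixed point. A point $z$ on the segment from $y^m$ to $y^{m+1}$ satisfies $T(z)\le y^{m+1}\le z$. Along the segment, all partial derivatives of $\Phi$ are thus nonpositive and no coordinate increases. So $\Phi$ does not decrease, and $\Phi(y)\le V$.

For general $y$, let $z^0=y$ and $z^{m+1}=y\vee T(z^m)$. This sequence increases to a limit $z^\infty$ with $T(z^\infty)\le z^\infty$. On the segment from $z^m$ to $z^{m+1}$,
\[
T(z)-z\ge T(z^m)-\big(y\vee T(z^m)\big)\ge-\big(y-T(y)\big)_+ .
\]
Each coordinate increases by at most one in total. Therefore
\[
V\ge\Phi(z^\infty)\ge\Phi(y)-\sum_hc_h\big(y_h-T_h(y)\big)_+ .
\]
The penalty vanishes when $T(y)\ge y$, and in particular at fixed points. Both claims follow.

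\subsection{Proof of Lemma~\ref{lem:pert}}\label{app:pert}

Differentiating in the Poisson parameter gives $\partial_t\Psi_t(\mu)=-\phi_t(\mu)$. Both $\phi_t$ and $F_t$ are nonincreasing in $t$. If $\mu\in\cM_{t+h}$, then $F_t(\mu)\ge\mu$, so Lemma~\ref{lem:ascent} gives
\[
\Delta_t\ge\Psi_t(\mu)\ge\Delta_{t+h}+h\phi_{t+h}(\mu).
\]
If $\mu\in\cM_t$, then $F_{t+h}(\mu)\le\mu$, so
\[
\Delta_{t+h}\ge\Psi_{t+h}(\mu)\ge\Delta_t-h\phi_t(\mu).
\]
This proves~\eqref{eq:slopes}. Since $\Delta_t\ge\Psi_t(0)\ge0$, summing the left inequality gives the bound on $h\sum_m\phi^+_{mh}$. Also $\phi_t^+\le\phi_t(\mathbf 1)\to0$.

Finally, choose $\mu_h\in\cM_h$. By~\eqref{eq:slopes}, $\Delta_h\to\Delta_0$ as $h\to0$. By joint continuity in $(t,\mu)$, every limit point of $\mu_h$ then lies in $\cM_0$. Since
\[
\phi_h(\mu_h)\le(\Delta_0-\Delta_h)/h\le\phi_0^-,
\]
the supremum equals $\phi_0^-$.

\subsection{Proof of Lemma~\ref{lem:ex}}\label{app:ex}

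Let $B$ be an inclusion-minimal maximizer of $e(B)-k(B)$. Removing a vertex strictly lowers the value, so each $v\in B$ has more than $k_v$ neighbors in $B$. Hence $B\subseteq U(k)$, and
\[
\Ex(k+\xi)\ge\Ex(k)-\xi(B)\ge\Ex(k)-\xi(U(k)).
\]
Applied to the truncated capacities, the same observation shows that a minimal maximizer avoids all vertices with $k_v\ge d_v$. So truncation does not change the excess. If $U(C+\xi)=\emptyset$, then $\Ex(C+\xi)=0$, and therefore $\Ex(C)\le\sum_v\xi_v$.

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}

Delete all edges at vertices of degree greater than $b$, keeping the capacities. The excess changes by at most the number of deleted edges. By uniform integrability, the expectation of this number is an arbitrarily small fraction of $|G_n|$ when $b$ is large.

On the remaining graph, form a bipartite graph by joining each edge to $(k_v)_+\wedge b$ copies of each of its endpoints $v$. Let $\nu$ be its matching number. The deficiency form of Hall's theorem gives
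\[
\Ex(k)=\#\{v:k_v=-1\}+\#\{\text{edges}\}-\nu .
\]
We use the following locality theorem for matchings~\cite{EL,NO}. For every degree bound and every $\eta>0$, there is a bounded function of rooted balls of some fixed radius whose sum over the vertices of any graph $\Gamma$ obeying the bound is within $\eta|\Gamma|$ of the matching number of $\Gamma$.

After averaging over the capacities, $\E\,\Ex(C^t)/|G_n|$ is thus approximated to any accuracy by the mean of a bounded function of a labeled ball of fixed radius. Hence it converges, and the limit depends only on $\cT$. The bound $\Ex(k)\le\sum_v(d_v-k_v)_+$ and dominated convergence give $\chi_t\to0$.

By Lemma~\ref{lem:ex}, changing $C_v$ changes $\E[\Ex(C^t)\mid C]$ by at most $d_v+1$. By the Efron--Stein inequality, its variance is at most $\sum_v(d_v+1)^2$. Uniform integrability makes this $o(|G_n|^2)$.

\subsection{Proof of Lemma~\ref{lem:wave}}\label{app:wave}

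By induction, $p^t\ge a$, and $p^t$ is nondecreasing in $x$ and nonincreasing in $t$. Let $p$ be its limit. Then $p=a$ on $(-\infty,0]$, and $p=F(Kp)+s$ on $(0,\infty)$. So $b=p(+\infty)$ is a fixed point of $F+s$ with $b\ge a$. Since $Kp\ge a$, the inequality
\begin{equation}\label{eq:super}
F(Kp(x))+s\ge p(x)
\end{equation}
holds for every $x\in\mathbb R$.

Let $u,v$ be bounded nondecreasing functions. Almost everywhere,
\[
u\,(Kv)'+v\,(Ku)'=\tfrac12\big(W(x)-W(x-1)\big),\qquad W(x)=u(x)v(x+1)+v(x)u(x+1).
\]
The integral telescopes, and we obtain
\begin{equation}\label{eq:parts}
\int_{\mathbb R}\big(u\,(Kv)'+v\,(Ku)'\big)=(uv)(+\infty)-(uv)(-\infty).
\end{equation}

Let $A(\mu)=\Psi^s(\mu)+\frac12\sum\lambda_{ij}\mu_{ij}\mu_{ji}$. By~\eqref{eq:grad}, $\partial A/\partial\mu_{ij}=\lambda_{ij}(F_{ji}+s)$. The curve $Kp$ is Lipschitz and nondecreasing, and it runs from $a$ to $b$. Using~\eqref{eq:super}, the symmetry of $\lambda$, and~\eqref{eq:parts},
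\[
A(b)-A(a)\ge\sum_{(i,j)}\lambda_{ij}\int p_{ji}\,(Kp_{ij})'=\frac12\sum_{(i,j)}\lambda_{ij}\big(b_{ij}b_{ji}-a_{ij}a_{ji}\big).
\]
Thus $\Psi^s(b)\ge\Psi^s(a)$. By the choice of $a$, this forces $b=a$. Hence $p\equiv a$, and the lemma follows by dominated convergence.

\subsection{Proof of Lemma~\ref{lem:gate}}\label{app:gate}

By symmetry, assume that the left input is good. By monotonicity, assume that it has the largest permitted number of dead half-edges of each type, and that the right input is entirely dead. Let $\rho=w(w+1)/Q$ be the fraction of half-edges that belong to outputs.

\smallskip\noindent\emph{The limit $N\to\infty$.}
Fix $w$, $L$ and a number of rounds. Explore the neighborhood of a uniform vertex of a given cell, or of a uniform output half-edge. Only boundedly many half-edges, in probability, are drawn from classes whose sizes tend to infinity. In the limit the neighborhood is therefore a tree, with independent size-biased labels, independent classes and independent input statuses. The neighborhoods of two independent roots are asymptotically independent. By Chebyshev's inequality, the empirical fractions below converge in probability to their values on the tree.

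Let $f^t_{ij}(z)$ be the limiting probability that a vertex of community $j$ in cell $z$, reached from community $i$, is inactive after $t$ rounds when its parent is held inactive. Extend $f^t$ by $a$ for $z\le0$ and by $\mathbf 1$ for $z>L$. Then, for $1\le z\le L$,
\[
f^0(z)=\mathbf 1,\qquad f^{t+1}(z)=F(g^t(z)),\qquad g^t(z)=\rho+\frac{1-\rho}{2w}\sum_{0<|r|\le w}f^t(z+r).
\]
After $t+1$ rounds, the limiting inactive fraction in cell $z$ is $\phi(g^t(z))$. The limiting fraction of its $(j,i)$ output half-edges whose vertex is inactive is $f_{ij}^{t+1}(z)$. As $t\to\infty$, the functions $f^t$ and $g^t$ decrease to limits $f$ and $g$, with $f=F(g)$ on $\{1,\dots,L\}$.

\smallskip\noindent\emph{Choice of parameters.}
By uniform continuity and monotonicity, there is $\gamma>0$ such that
\[
\mu\le\mu'+\gamma\quad\Longrightarrow\quad F(\mu)\le F(\mu')+s/4\ \text{ and }\ \phi(\mu)\le\phi(\mu')+\eta/2 .
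\]
Since $F(a)=a-s$, Lemma~\ref{lem:wave} gives $t_0$ with $F(Kp^{t_0}(1))\le a-3s/4$. Take $w\ge2/\gamma$. Then take $L$ so large that $\rho\le\gamma/2$ and $(t_0+2)w/L\le\min(\eta,s/4)$.

\smallskip\noindent\emph{Propagation.}
We show by induction on $z_1$ that
\begin{equation}\label{eq:front}
f(z_1)\le a-s/2\qquad\text{for }1\le z_1\le L-(t_0+1)w .
\end{equation}
The induction hypothesis gives $f(z)\le a$ for all $z<z_1$. Write $x_z=(z-z_1+1)/w$. We claim that, for $0\le t\le t_0$,
\[
f(z)\le p^t(x_z)\qquad\text{for all }z\le L-tw .
\]
This is clear for $t=0$, and for $z<z_1$. Suppose that it holds for $t$, and let $z_1\le z\le L-(t+1)w$. Since $p^t$ is nondecreasing with values in $[0,1]^I$, its average over the points $x_z+r/w$ is at most $Kp^t(x_z)+1/w$. Thus $g(z)\le Kp^t(x_z)+\gamma$, and
\[
f(z)\le F(Kp^t(x_z))+s/4\le p^{t+1}(x_z).
\]
This proves the claim. The first inequality of the last display, with $t=t_0$ and $z=z_1$, gives~\eqref{eq:front}, because $x_{z_1}\le1$.

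\smallskip\noindent\emph{Conclusion.}
By~\eqref{eq:front}, the average of $f(z)$ over the $L$ cells is at most $a-s/4$. For $z\le L-(t_0+2)w$ we have $g(z)\le a+\gamma$, so the average of $\phi(g(z))$ is at most $\phi(a)+2\eta$. Both bounds are strictly stronger than success requires. They therefore remain so for $f^{t+1}$ and $g^t$ when $t$ is large. Fix such a $t$ and let $N\to\infty$. Later rounds can only activate more vertices, so the gate succeeds with probability tending to one.

\end{document}
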